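# Encoder Memory and the Capacity of Energy Harvesting Channels: A Disproof of the Mao–Hassibi Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**—Mao and Hassibi conjectured that the capacity of a discrete energy harvesting channel with a finite battery is achieved by encoders that observe only the energy currently available. The conjecture is shown to be false. For the noiseless binary channel with any battery size and any i.i.d. arrival process that brings no energy with probability in $(0,1/2]$, no finite-state encoder achieves capacity, however many states it has. For the noiseless channel with a unit battery and $M$ nonzero symbols, the conjecture holds if and only if an explicit threshold condition is met. In the binary case it fails at every arrival probability in $(0,1)$. It also fails when harvested energy can bypass the battery, and these counterexamples persist under sufficiently weak noise.

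## I. Introduction

Online power control for energy harvesting transmitters rests on a simple reduction. With i.i.d. energy arrivals, throughput maximization is a Markov decision problem whose state is the battery level, so a policy has no reason to remember anything else. The fixed fraction policy of Shaviv and Özgür [1] and the maximin optimal policy of Yang and Chen [2] are both functions of the battery level alone.

Throughput only approximates the Shannon capacity when the energy constraint applies to every channel symbol. For a finite battery, multi-letter formulas and constant-gap bounds are known [3], [4], but a tractable general characterization is not. A main difficulty is that a codeword must specify an input for every history of the battery. For channels with i.i.d. states, Shannon showed that the history can be discarded [5]. Mao and Hassibi conjectured in 2013 that the same holds here: encoding functions of the current energy state achieve capacity ([6]; see also [4, Secs. IV and VIII] and [7, Secs. I and III]). This would reduce the capacity problem to that of a finite-state channel with a fixed input alphabet.

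The closest earlier work concerns the noiseless binary channel with a unit battery. Tutuncuoglu, Ozel, Yener, and Ulukus [7] represented it as a timing channel and found numerically that their timing codes beat the instantaneous codes they evaluated. That comparison is between lower bounds, so it does not decide the conjecture. Shemuel, Sabag, and Permuter [8] computed the capacity of this channel to arbitrary precision. To our knowledge, no converse has separated instantaneous encoders from general ones.

We prove such a converse, and show that for a broad class of channels no finite amount of memory is enough. An attempt to transmit may fail for lack of energy, and this uncertainty adds output entropy that carries no message. We show that after a long silence, further waiting costs almost nothing. An optimal encoder must therefore space its attempts ever further apart during an energy drought, and a finite-state encoder cannot do so.

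There are two obstacles. The capacity and the optimal output distribution are unknown, and for batteries larger than one unit there is no renewal structure to exploit. Also, the competing encoders may vary arbitrarily with time and with the message. We handle the first obstacle by estimates that are uniform in the blocklength, and the second by passing to a stationary limit. Combining the dual form of capacity with a Bellman equation is a known method for upper bounds (see, e.g., [9]). Here it is applied to the exact optimal output distribution.

Sec. II states the model and the results, Sec. III proves them, and Sec. IV concludes. Auxiliary proofs and the second battery architecture are treated in the appendices.

Logarithms are natural, $h$ is the binary entropy function, $a\wedge b:=\min\{a,b\}$, and $a^+:=\max\{a,0\}$. The point mass at $b$ is $\delta_b$. A word $y$ has length $|y|$, concatenation is written $yv$, and $0^j$ is a string of $j$ zeros.

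## II. Problem Formulation and Main Results

The battery has integer capacity $c\ge1$. The finite input alphabet $\mathcal X$ contains $0$ and at least one other symbol. Nonzero symbols are called *pulses*. The energy costs are $w(0)=0$ and $w(x)\in\{1,\dots,c\}$ for $x\neq0$. The arrivals $E_t$ are i.i.d. on $\{0,\dots,c\}$, with
$$\theta:=\Pr(E_t=0)\in(0,1),\qquad p:=1-\theta .$$
Let $S_t$ be the energy stored before the arrival in slot $t$, and $B_t$ the energy available after it. As in [2],
$$B_t=(S_t+E_t)\wedge c,\qquad w(X_t)\le B_t,\qquad S_{t+1}=B_t-w(X_t).\tag{1}$$

A code has a uniformly distributed message $U$, starts from $S_1=0$, and chooses $X_t$ as a function of $(U,E^t)$ subject to (1). The receiver has no energy information. Except in Corollary 5, it observes $X^n$ without noise. The capacity under the average error criterion is denoted by $C$.

**Definition 1.** A code is *instantaneous* if $X_t=f_t(B_t)$. It is a *$K$-state code* if it has a register $W_t\in\{1,\dots,K\}$, with $W_1=1$, such that
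$$(X_t,W_{t+1})=F_t(W_t,S_t,E_t).$$
The maps $f_t$ and $F_t$ may depend arbitrarily on $t$ and on the message. The suprema of the rates achievable with these codes are $C^{\rm inst}$ and $C^{(K)}$.

Clearly $C^{\rm inst}\le C^{(1)}\le C^{(2)}\le\cdots\le C$. An encoder that uses a fixed finite window of past battery levels, arrivals, and inputs is a $K$-state encoder for some $K$. The Mao–Hassibi conjecture asserts that $C^{\rm inst}=C$.

**Theorem 2.** If $\theta e^{C}<1$, then
$$C^{(K)}<C\qquad\text{for every }K\ge1 .$$
The hypothesis holds whenever $\theta\le1/|\mathcal X|$, for all battery sizes, costs, and arrival distributions.

The next theorem decides the conjecture for all noiseless channels with a unit battery. It also shows that Theorem 2 needs some hypothesis.

**Theorem 3.** Let $c=1$, $\mathcal X=\{0,1,\dots,M\}$, and
$$\Gamma:=(1+\theta)\ln(1+1/\theta).$$
If $p\ln M\ge\Gamma$, then $C^{\rm inst}=C=p\ln M$. Otherwise, $C^{\rm inst}\le C^{(1)}<C$.

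Since $\Gamma>\ln4$, the conjecture fails at every $p$ when $M\le4$. The rate $p\ln M$ is obtained by spending each unit of energy on arrival. Thus the conjecture holds exactly when greedy transmission is optimal. For throughput, a threshold for the optimality of the greedy policy was found in [10].

Besides (1), Mao and Hassibi consider an architecture in which fresh energy can be used without being stored.

**Theorem 4.** Let $X_t,E_t,S_t\in\{0,1\}$, and replace (1) by
$$B_t=S_t+E_t,\qquad X_t\le B_t,\qquad S_{t+1}=(B_t-X_t)\wedge1 .$$
If $\theta<1/2$, then $C^{\rm inst}<C$.

**Corollary 5.** For each strict inequality in Theorems 2–4 (with $K$ fixed), there is $\epsilon>0$ such that the inequality persists over every memoryless channel that admits a symbol detector with error probability at most $\epsilon$ for every input. This includes binary symmetric channels with small crossover probability, and Gaussian channels with a finite constellation at high signal-to-noise ratio.

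## III. A Converse Theory for Encoders with Limited Memory

The argument has three steps.

1. Split the gap to capacity into nonnegative terms, one for each output prefix.
2. Bound the cost of prolonging a silence.
3. Show that limited memory keeps the average term away from zero.

### A. The Deficiency of a Strategy

A *strategy* chooses each $X_t$ from $S_1$, $E^t$, and private randomness, subject to (1). Let $\mathcal P_m(\beta)$ be the set of distributions of $X^m$ produced by strategies when $S_1\sim\beta$. It is a convex polytope with the following properties.

- **(P1)** If $\beta'$ stochastically dominates $\beta$, then $\mathcal P_m(\beta)\subseteq\mathcal P_m(\beta')$. Indeed, a transmitter can simulate a battery that holds less energy than its own.
- **(P2)** For $\nu\in[0,1]$, we have $(1-\nu)\mathcal P_m(\beta)+\nu\mathcal P_m(\beta')\subseteq\mathcal P_m((1-\nu)\beta+\nu\beta')$.
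- **(P3)** Suppose a strategy of length $n$ emits the prefix $y$ with positive probability, and let $\beta_y$ be the distribution of $S_{|y|+1}$ given $y$. The conditional distribution of the continuation lies in $\mathcal P_{n-|y|}(\beta_y)$, and it can be replaced by any element of that set. This holds because future arrivals are independent of the past.

Let $C_m$ be the capacity of the discrete memoryless channel whose inputs $u$ are the deterministic strategies with $S_1=c$ and whose output is $X^m\sim P_u$. Set $C_0=0$. An input distribution $\lambda$ with output distribution $R$ is optimal if and only if $D(P_u\|R)$ attains its maximum over $u$ whenever $\lambda_u>0$. That maximum is then $C_m$ [11, Th. 4.5.1]. Consequently,
$$C_m=\min_R\max_{P\in\mathcal P_m(\delta_c)}D(P\|R).\tag{2}$$

Put $\varepsilon_j:=\Pr(E_1+\dots+E_j<c)$. Then $\varepsilon_c<1$ and $\theta^j\le\varepsilon_j\le c(j+1)^c\theta^{j-c}$.

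**Proposition 6** (cf. [3], [4]). We have $C_{k+l}\le C_k+C_l$, $C=\lim_m C_m/m$, and $0<C<\ln|\mathcal X|$.

The proof is in Appendix A. The last inequality gives the final assertion of Theorem 2.

Now fix a blocklength $n$, an optimal $\lambda$ for $C_n$, and its output distribution $R$. Strategies with $\lambda_u>0$ are called *tight*. A prefix $y$ is *feasible* if $R(y)>0$. Every prefix that some strategy can emit is feasible, because its divergence from $R$ is finite. In particular, appending zeros preserves feasibility. A feasible prefix that ends in $0^c$ is called *rested*.

**Definition 7.** For feasible $y$, define
$$V(y,P):=\sum_{z\in\mathcal X^{n-|y|}}P(z)\ln\frac{P(z)}{R(yz)},\qquad \Phi(y,\beta):=\max_{P\in\mathcal P_{n-|y|}(\beta)}V(y,P),$$
with values in $(-\infty,\infty]$, and set
$$G(y):=\Phi(y,\delta_c),\qquad L(y):=\Phi(y,\delta_0),\qquad \Lambda(y):=C_{n-|y|}-\ln R(y).$$
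For a strategy with output distribution $P$, the *deficiency* at a prefix with $P(y)>0$ and $|y|<n$ is
$$d(y):=\Phi(y,\beta_y)-\sum_xP(x|y)\big[\ln P(x|y)+\Phi(yx,\beta_{yx})\big].$$

By (P3), the values in the last line are finite and $d(y)\ge0$. Telescoping gives
$$\sum_{t=0}^{n-1}\mathbb E\,d(X^t)=\Phi(\varnothing,\beta_\varnothing)-D(P\|R)\le C_n-D(P\|R).\tag{3}$$
Hence a tight strategy has zero deficiency everywhere, and its continuation after $y$ attains $\Phi(y,\beta_y)$.

We record four consequences of the definition.

First, $V(y,\cdot)$ is convex. It is also superadditive on nonnegative measures, because $(a+b)\ln(a+b)\ge a\ln a+b\ln b$. By (P1) and (P2),
$$G(y)\ge\Phi(y,\beta)\ge(1-\nu)G(y)+\nu L(y)-h(\nu),\qquad \nu:=1-\beta(\{c\}).\tag{4}$$

Second, a full battery can send $x$ with certainty. It then holds $c-w(x)$, which is the most that can remain after $x$. By (P1),
$$\Phi(yx,\beta_{yx})\le G(y),\qquad G(y0)\le G(y).\tag{5}$$

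Third, let $\mathbb E_y$ denote the average over tight strategies with the posterior weights $\lambda_uP_u(y)/R(y)$. Their continuations average to $R(\cdot|y)$ and carry mutual information at most $C_{n-|y|}$. With (P1) and (2), this gives
$$L(y)\le\mathbb E_y\,\Phi(y,\beta_y)\le\Lambda(y)\le G(y).\tag{6}$$

Fourth, subadditivity gives
$$\Lambda(yv)\ge\Lambda(y)-C_{|v|}-\ln R(v|y).\tag{7}$$

Call a sequence of codes with $n\to\infty$ *good* if $I(U;X^n)\ge nC-o(n)$. By Fano's inequality, any class of codes that achieves $C$ contains a good sequence.

**Proposition 8.** Consider a good sequence with output distributions $\bar P$, and compute $d$ for the strategy of the transmitted message. Then
$$\sum_t\mathbb E\,d(X^t)=o(n),\qquad D(\bar P\|R)=o(n),$$
and the expected fraction of pulses is bounded away from zero for large $n$.

*Proof.* We have $I(U;X^n)+D(\bar P\|R)=\mathbb E\,D(P_U\|R)\le C_n=nC+o(n)$. Together with (3), this proves the two estimates. If $\rho$ is the expected fraction of pulses, then $I(U;X^n)\le n(h(\rho)+\rho\ln|\mathcal X|)$. Since $C>0$, the last claim follows. ∎

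**Proposition 9.** There is a constant $A$, independent of $n$ and $y$, such that $L(y)\ge\Lambda(y)-A$ for feasible $y$, and $G(y)\le L(y)+A$ for rested $y$.

The proof is in Appendix A.

### B. The Cost of Prolonging a Silence

Define
$$\gamma_j:=e^{A+C_{j+1}}\big[A\varepsilon_j+h(\varepsilon_j\wedge\tfrac12)\big]=(\theta e^C)^je^{o(j)}.$$
These numbers depend only on the channel.

**Lemma 10.** Let $y$ be rested, and put $G_j:=G(y0^j)$. For $0\le j<n-|y|$,
$$0\le e^{G_0-G_{j+1}}(G_j-G_{j+1})\le\gamma_j .$$

*Proof.* Nonnegativity follows from (5). By (6), (7), and Proposition 9,
$$G_j\ge\Lambda(y0^j)\ge G_0-A-C_j-\ln R(0^j|y).$$
Thus, for $0\le j\le n-|y|$,
$$R(0^j|y)\ge e^{G_0-G_j-A-C_j}.\tag{8}$$

Take a tight strategy $u$ with $P_u(y0^j)>0$. Put $\alpha:=P_u(0^j|y)$ and $s:=P_u(0|y0^j)$. Let $\nu$ be the probability, given $y0^j$, that the battery is not full. After $j$ silent slots the battery is full unless their arrivals total less than $c$. Hence $\alpha\nu\le\varepsilon_j$.

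The deficiency at $y0^j$ is zero. So (4), (5), and Proposition 9 give
$$G_j-A\nu-h(\nu)\le\Phi(y0^j,\beta_{y0^j})\le sG_{j+1}+(1-s)G_j .$$
Multiplying by $\alpha$ and using $\alpha h(\nu)\le h(\alpha\nu)$, we obtain
$$P_u(0^{j+1}|y)\,(G_j-G_{j+1})\le A\varepsilon_j+h(\varepsilon_j\wedge\tfrac12).$$
This is trivially true if $P_u(0^j|y)=0$. Average with $\mathbb E_y$ and apply (8) at $j+1$. ∎

Since $e^b-e^a\le e^b(b-a)$, summing the lemma over $j<J$ gives
$$G_0-G_J\le\ln\Big(1+\sum_{j<J}\gamma_j\Big)=J(C+\ln\theta)^++o(J).\tag{9}$$

If $\theta e^C<1$, then $\gamma_j$ decays exponentially. Apply the lemma to $y0^c$ and sum to the end of the block, where $G=-\ln R$. We obtain constants $\kappa>0$ and $a_0$, independent of $n$, such that for every feasible $y$,
$$G(y0^j)\le-\ln R(y0^{n-|y|})+e^{-\kappa a},\qquad a_0\le a\le j\le n-|y|.\tag{10}$$
Thus, after a long silence, staying silent to the end of the block is almost as good as the best use of a full battery.

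**Lemma 11.** Suppose $\theta e^C<1$. Take any strategy, a prefix $y$ with $P(y)>0$, and $a\ge a_0$ with $|y|+2a\le n$. Let $v_1,v_2$ be distinct words of the form $0^jx$, with $x\ne0$ and $a\le j<2a$. If $m_i:=P(v_i|y)$ satisfy $0<m_1\le m_2$, then
$$\sum_{j<2a}P(0^j|y)\,d(y0^j)\ge m_1-2m_2e^{-\kappa a}.$$

*Proof.* Let $\mathcal L$ consist of $0^{2a}$ and all words $0^jx$ with $j<2a$ and $x\ne0$. By telescoping, the left side equals $\Phi(y,\beta_y)-T$, where
$$T:=\sum_{v\in\mathcal L}P(v|y)\big[\ln P(v|y)+\Phi(yv,\beta_{yv})\big].$$

Build a new continuation after $y$ by following the given strategy, with two changes.

- If it is about to complete $v_1$ or $v_2$, withhold the pulse and stay silent to the end.
- If it completes any other $v\in\mathcal L$, switch to a maximizer of $\Phi(yv,\beta_{yv})$.

This continuation obeys (1). Superadditivity of $V$ yields
$$\Phi(y,\beta_y)\ge T-\sum_{i=1}^2m_i\big[\ln m_i+\Phi(yv_i,\beta_{yv_i})\big]+(m_1+m_2)\ln\frac{m_1+m_2}{R(y0^{n-|y|})}.$$
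By (5) and (10),
$$\Phi(y,\beta_y)-T\ge(m_1+m_2)\Big[h\Big(\frac{m_1}{m_1+m_2}\Big)-e^{-\kappa a}\Big].$$
The claim follows from $h(s)\ge s$ on $[0,1/2]$. ∎

**Remark 12.** For a tight strategy, Lemma 11 says that any two possible first-pulse words in the window $[a,2a)$ have exponentially different probabilities. This is the precise sense in which an optimal encoder spaces out its attempts.

### C. Finite-State Encoders

In this subsection, $\theta e^C<1$ and $K$ is fixed. The pair $Z_t:=(W_t,S_t)$ takes $N:=K(c+1)$ values. Let $\pi\in(0,1)$ be the smallest positive probability of an arrival value, and fix a positive integer $r$ with $\pi^{3/r}>e^{-\kappa}$.

Given the maps $F_t,F_{t+1},\dots$, call $t'\ge t$ an *exit time* of the state $z$ at time $t$ if some arrival sequence of positive probability leads from $Z_t=z$ to a first pulse in slot $t'$. Call $z$ *$a$-crowded* at time $t$ if it has more than $r$ exit times in $[t+a,t+2a)$.

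Given a sequence of $K$-state codes, shift the process $(F_t,Z_t,E_t)$ to a uniformly chosen time origin, padding it arbitrarily outside the block. It takes values in a finite set, so a subsequence converges in distribution. We call the limit a *stationary limit* of the codes.

The limit is a stationary process indexed by $\mathbb Z$ that obeys the update rules. In it, $E_t$ has the arrival distribution and is independent of the collection consisting of $F:=(F_s)_{s\in\mathbb Z}$, $(Z_s)_{s\le t}$, and $(E_s)_{s<t}$. These properties pass to the limit because they concern finite-dimensional distributions.

**Lemma 13.** In a stationary limit of a good sequence of $K$-state codes, for all large $a$,
$$\Pr(Z_0\text{ is $a$-crowded})\le N\pi^a .$$

*Proof.* Take $a\ge a_0$ with $\pi^{3a/r}\ge4e^{-\kappa a}$. In a code of length $n$, fix a message, a time $t\le n-2a+1$, and a prefix $y$ of length $t-1$.

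Suppose $Z_t$ is $a$-crowded with conditional probability greater than $N\pi^a$. Then a single crowded state has conditional probability greater than $\pi^a$. Its exit times give $r+1$ distinct words $0^jx$, with $x\ne0$ and $a\le j<2a$, whose conditional probabilities lie in $[\pi^{3a},1]$. Two of these probabilities satisfy $\pi^{3a/r}\le m_1/m_2\le1$. The sum in Lemma 11 is then at least $m_1/2\ge\pi^{3a}/2$.

Averaging over the message and the prefix gives
$$\Pr(Z_t\text{ is $a$-crowded})\le N\pi^a+2\pi^{-3a}\sum_{j<2a}\mathbb E\,d(X^{t-1+j}).$$
Average over $t$, let $n\to\infty$, and use Proposition 8. ∎

**Lemma 14.** In any stationary limit with $\Pr(X_0\ne0)>0$,
$$\liminf_{a\to\infty}\Pr(Z_0\text{ is $a$-crowded})>0 .$$

*Proof.* By the Poincaré recurrence theorem, the set of pulse times is almost surely either empty or unbounded in both directions. Given $F$, call $z$ *live* at time $t$ if
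$$\Pr(Z_t=z\text{ and }X_s\ne0\text{ for some }s<t\mid F)>0 .$$
The event $\Omega:=\{\Pr(X_0\ne0\mid F)>0\}$ has positive probability. For almost every $F$ in $\Omega$, recurrence shows that live states exist at every time and that every live state has an exit time. By the independence of $E_t$, the successor of a live state under $E_t=0$ is live.

A *drought path* is a sequence $(z_t)_{t\in\mathbb Z}$ in which $z_{t+1}$ is the successor of $z_t$ under $F_t$ with $E_t=0$. Two drought paths that differ at some time differ at all earlier times, so there are at most $N$ of them. Each emits at most $c$ pulses, since it receives no energy. Therefore
$$\sum_{t\in\mathbb Z}\Pr(\text{some drought path emits a pulse at time }t)\le Nc .$$
By stationarity the terms are equal, so they vanish. Almost surely, every drought path is silent.

On $\Omega$, start from a live state at time $-k$, run it forward with no arrivals, and take a diagonal limit as $k\to\infty$. This produces a drought path $(z_t)$ of live states.

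Because this path is silent, every exit time of $z_t$ is an exit time of $z_s$ for all $s\le t$. Each $z_t$ has an exit time that is at least $t$. So $z_0$ has infinitely many exit times, and for all large $a$ more than $r$ of them lie in $[0,a)$. Hence $z_{-a}$ is $a$-crowded at time $-a$ for all large $a$.

Let $\mu_t$ be the least positive number among the values $\Pr(Z_t=z\mid F)$. Its distribution does not depend on $t$. We have shown that, almost surely on $\Omega$,
$$\Pr(Z_{-a}\text{ is $a$-crowded}\mid F)\ge\mu_{-a}\qquad\text{for all large }a.$$
Choose $\zeta>0$ with $\Pr(\mu_0<\zeta)\le\Pr(\Omega)/2$. By stationarity, the limit inferior in the lemma is at least $\zeta\Pr(\Omega)/2$. ∎

*Proof of Theorem 2.* If $C^{(K)}=C$, there is a good sequence of $K$-state codes. By Proposition 8, its stationary limits have $\Pr(X_0\ne0)>0$. Lemmas 13 and 14 then contradict each other. ∎

### D. The Exact Threshold for a Unit Battery

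Now let $c=1$ and $\mathcal X=\{0,\dots,M\}$, with any $\theta\in(0,1)$.

**Lemma 15.** If $p\ln M\ge\Gamma$, then $C\le p\ln M$. Otherwise, $C<\Gamma$.

*Proof.* Define the convex functions
$$\varphi(s):=s\ln\frac sp+(1-s)\ln\frac{1-s}\theta,\qquad \psi(s):=\varphi(s)+\Gamma\Big(\frac sp-1\Big).$$
Note that $\psi(p)=0$ and $\psi\ge0$ on $[p,1]$.

Condition on the message and the past output. Let $\alpha\in[p,1]$ be the probability that $B_t=1$, and let $s\in[0,\alpha]$ be the probability of a pulse. The next value of $\alpha$ is $p$ after a pulse, and $p+\theta(\alpha-s)/(1-s)$ after a zero. We claim that
$$\varphi(s)+(1-s)\,\psi\Big(p+\theta\frac{\alpha-s}{1-s}\Big)\le\psi(\alpha)+\Gamma\Big(1-\frac sp\Big).\tag{11}$$

The left side is convex in $s$, and equality holds at $s=\alpha$. So it suffices to check $s=0$, where (11) reads
$$f(\alpha):=\varphi(p+\theta\alpha)-\varphi(\alpha)-\ln\theta\le\Gamma\alpha .$$
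Direct calculation gives $f(0)=0$, $f(p)=p\Gamma$, and
$$f''(\alpha)=\frac1{1-\alpha}\Big(\frac\theta{p+\theta\alpha}-\frac1\alpha\Big)\le0 .$$
Thus $f(\alpha)/\alpha\le\Gamma$ for $\alpha\ge p$, which proves (11).

Take the i.i.d. test distribution with mass $\theta$ on $0$ and $p/M$ on each pulse. The conditional divergence from it in one slot is at most $\varphi(s)+s\ln M$. Sum (11) over time, starting from $\alpha=p$. This gives
$$\frac1nI(U;X^n)\le\Gamma+\rho\Big(\ln M-\frac\Gamma p\Big),$$
where $\rho$ is the expected fraction of pulses. The first claim follows from $\rho\le p$. The second follows because $\rho$ is bounded away from zero along a good sequence. ∎

**Lemma 16.** If $C^{(1)}=C$, then $C\ge\Gamma$.

*Proof.* We first show that long runs of pulses must occur. All words are feasible here. From an empty battery, one may send a pulse $x$ exactly when energy arrives, so
$$L(y)\ge-h(p)+pL(yx)+\theta L(y0).$$
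By (6), (7), and Proposition 9, it follows that
$$R(x|y)\ge\eta:=e^{-(\ln2+A+C_1)/p}.$$

Take a good sequence of one-state codes, and fix $J\ge2$. Since $D(\bar P\|R)=o(n)$, the chain rule and Pinsker's inequality apply to blocks of length $J+2$. They show that the expected number of $t$ for which $X_t,\dots,X_{t+J+1}$ are all pulses is at least $n\eta^{J+2}-o(n)$.

Call a pair consisting of a message and a prefix $y$ *urgent* if $y$ ends in a pulse and each of the next $J+1$ maps sends a pulse on the argument $(S,E)=(0,1)$. A run as above forces $(U,X^t)$ to be urgent. Hence the probabilities of the urgent pairs sum to at least a constant multiple of $n$.

For an urgent pair and $j\le J+1$, we have $P(0^j|y)=\theta^j$ and $\beta_{y0^j}=\delta_0$. For a given message, the prefixes $y0^j$ obtained in this way are all distinct. The total deficiency is $o(n)$. So, for large $n$, some urgent pair satisfies
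$$d(y0^j)\le1/J\qquad\text{for all }j\le J.$$

Fix this pair. Let $x_j$ be the pulse that it sends after $y0^j$, and put $L_j:=L(y0^j)$ and $L_j':=L(y0^jx_j)$. The bound on the deficiency says that
$$pL_j'\ge L_j-\theta L_{j+1}+h(\theta)-1/J .$$
From an empty battery after $y0^{j-1}$, one could instead wait one slot and then send $x_j$ if possible. Therefore
$$L_{j-1}\ge-h(\theta^2)+(1-\theta^2)L_j'+\theta^2L_{j+1}.$$
Eliminate $L_j'$, and use the identity $(1+\theta)h(\theta)-h(\theta^2)=p(\Gamma+\ln\theta)$. This gives
$$(L_{j-1}-L_j)-\theta(L_j-L_{j+1})\ge p(\Gamma+\ln\theta)-2/J .$$
Summing over $2\le j\le J$ yields
$$(L_1-L_J)-\theta(L_2-L_{J+1})\ge(J-1)\,p(\Gamma+\ln\theta)-2 .$$

For $j\ge1$, the prefix $y0^j$ is rested. So $L_j$ is within $A$ of $G_j:=G(y0^j)$, and Lemma 10 applied to $y0^j$ gives $0\le G_j-G_{j+1}\le\gamma_0$. The left side above is therefore $p(G_1-G_J)+O(1)$, uniformly in $n$, $y$, and $J$.

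Apply (9) to $y0$, divide by $J$, and let $J\to\infty$. The result is
$$(C+\ln\theta)^+\ge\Gamma+\ln\theta .$$
The right side equals $(1+\theta)\ln(1+\theta)-\theta\ln\theta>0$. Hence $C\ge\Gamma$. ∎

*Proof of Theorem 3.* Sending a message-dependent pulse whenever $B_t=1$ creates an $M$-ary erasure channel, so $C^{\rm inst}\ge p\ln M$. Both assertions now follow from Lemmas 15 and 16. ∎

## IV. Conclusion

The battery level is a sufficient state for online power control, but not for channel coding. When $\theta e^C<1$, no finite state suffices. The frame construction in Appendix A shows that $C^{(K)}\to C$, so in this regime capacity is approached but never attained by finite-state encoders.

Our proofs establish strict gaps without estimating their size. They leave open the regime $\theta e^C\ge1$ for batteries larger than one unit, as well as strongly noisy channels and continuous input alphabets.

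## Appendix A: Proofs of Auxiliary Results

*Proof of Proposition 6.* Use a product of optimal output distributions in (2). The chain rule, (P1), and (P3) give $C_{k+l}\le C_k+C_l$. So $C_m/m$ converges to its infimum, and Fano's inequality bounds $C$ by this limit.

For achievability, use frames of $k$ silent slots followed by $m$ further slots. If the first $k$ arrivals total at least $c$, run a full-battery strategy. Otherwise stay silent. The frames form a memoryless channel. Conditioning on which case occurs shows that
$$C\ge\frac{(1-\varepsilon_k)C_m-h(\varepsilon_k)}{k+m}.$$
Let $m\to\infty$ and then $k\to\infty$ to get $C=\lim_m C_m/m$. Taking $m=1$ and $k$ large gives $C>0$, since $C_1=\ln|\mathcal X|$.

Finally, $C_{c+1}=(c+1)\ln|\mathcal X|$ would require a strategy that emits $c+1$ pulses with certainty. This is impossible because $\theta>0$. Hence $C\le C_{c+1}/(c+1)<\ln|\mathcal X|$. ∎

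*Proof of Proposition 9.* Put $\ell:=\Lambda-L$ and $g:=G-\Lambda$, which are nonnegative by (6). Write $\varepsilon:=\varepsilon_c$ and
$$A_0:=\frac{\ln2+c\ln|\mathcal X|}{1-\varepsilon}.$$

If $|y|>n-c$, staying silent gives $L(y)\ge-\ln R(y)$, so $\ell(y)\le A_0$. Otherwise, stay silent for $c$ slots and apply (4):
$$L(y)\ge(1-\varepsilon)G(y0^c)+\varepsilon L(y0^c)-\ln2 .$$
By (7), this implies
$$\ell(y)+(1-\varepsilon)\,g(y0^c)\le\varepsilon\,\ell(y0^c)+(1-\varepsilon)A_0 .$$
Backward induction on $|y|$ gives $\ell\le A_0$. The same inequality then gives $g(y0^c)\le A_0/(1-\varepsilon)$. Take $A:=A_0+A_0/(1-\varepsilon)$. ∎

*Proof of Corollary 5.* A noiseless receiver can simulate the noise, so noise cannot increase $C^{(K)}$ or $C^{\rm inst}$. For $\epsilon\le1/2$, Fano's inequality gives
$$H(X^m|Y^m)\le m\big(h(\epsilon)+\epsilon\ln|\mathcal X|\big)$$
in the frame construction, where $Y^m$ is the noisy output. Hence noise reduces $C$ by at most $h(\epsilon)+\epsilon\ln|\mathcal X|$, which tends to zero with $\epsilon$. ∎

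## Appendix B: Proof of Theorem 4

Properties (P1)–(P3), Propositions 6, 8, and 9, and relations (2)–(4) and (6)–(8) hold for this architecture, with $c=1$, $\varepsilon_j=\theta^j$, and the same proofs. So does $G(y0)\le G(y)$.

Only the first inequality in (5) changes. A full battery that sends a pulse with certainty now remains full with probability $p$. By (P1),
$$\Phi(y1,\beta)\le G(y)\qquad\text{provided that }\beta(\{1\})\le p .\tag{12}$$

*Step 1: Inequality (10) still holds.* Let $y$ be rested, and put $G_j:=G(y0^j)$ and $\Delta:=G_j-G_{j+1}$. For a tight strategy, let $\nu$ be the probability of an empty battery given $y0^j$. Bars denote averages under $\mathbb E_{y0^j}$. By (8),
$$\bar\nu\le\theta^j/R(0^j|y)\le e^A(2\theta)^j .$$
Hence $\xi:=A\bar\nu+h(\bar\nu)$ is exponentially small in $j$, uniformly in $n$ and $y$.

By (4), (6), Proposition 9, and the concavity of $h$,
$$\Lambda(y0^j)\ge G_j-\xi\ge\Lambda(y0^{j+1})-\xi .$$
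With (7), this gives $R(0|y0^j)\ge e^{-\xi}/2$.

Write the continuation of a tight strategy after $y0^j$ as a mixture of deterministic strategies with deterministic initial battery levels. Each component has value $V$ at most $G_j$.

Let $\sigma$ be the total weight of the components that start full and send $0$ in the first slot if energy arrives. Such a component either is silent in that slot, or sends a pulse exactly when there is no arrival and so empties the battery. By (12), its value is at most $G_j-p\Delta$. Convexity of $V$ and (4) give
$$\sigma p\Delta\le A\nu+h(\nu).$$
Every other component that starts full sends $0$ with probability at most $\theta$. So the probability of a zero is at most $\nu+\sigma+\theta$. Averaging both bounds gives
$$\big(e^{-\xi}/2-\theta-\bar\nu\big)\,p\Delta\le\xi .$$
Since $\theta<1/2$, the difference $\Delta$ is exponentially small for large $j$. Summing over $j$ proves (10).

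*Step 2: A good instantaneous code rarely spends its last unit.* Suppose $C^{\rm inst}=C$. Take a good sequence of instantaneous codes that converges to a stationary limit. Call slot $t$ an *attempt* if $f_t(1)=1$.

After a pulse in an attempt slot, the battery can be full only if $S_t=E_t=1$ and $f_t(2)=1$. When $f_t(2)=1$, the event $S_t=1$ always produces a pulse. So, given any past output, the battery is full after such a pulse with probability at most $p$.

By (12), Lemma 11 holds for words that end in attempt slots. Therefore Lemma 13 holds when only exit times that are attempts are counted.

If slot $-1$ is an attempt and $E_{-1}=0$, then $S_0=0$. From $S_0=0$, every attempt at a time $t\ge0$ is an exit time. By the ergodic theorem, attempts have positive density almost surely on the event that slot $-1$ is an attempt. Hence
$$\liminf_{a\to\infty}\Pr(Z_0\text{ is $a$-crowded})\ge\theta\,\Pr(\text{slot $-1$ is an attempt}).$$
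Lemma 13 forces the right side to vanish. Thus the expected number of attempts is $o(n)$.

*Step 3: Such codes are suboptimal.* The battery is empty only at the start of the block, or after an attempt, and then only until the next arrival or attempt. So it is empty in $o(n)$ slots on average.

In a slot that begins with a full battery and is not an attempt, $X_t=f_t(2)E_t$. It follows that $I(U;X^n)\le nC_Z+o(n)$, where $C_Z$ is the capacity of the Z-channel $b\mapsto bE$. Hence $C\le C_Z$.

Now use frames of two slots, ignoring energy left over from earlier frames. Allow the four strategies given by two uses of the Z-channel. Allow also a fifth, which is silent in the first slot and sends a pulse in the second if either slot had an arrival.

Under the optimal Z-channel input, the probability of a pulse is some $\rho<p$. The fifth strategy sends its pulse with probability $1-\theta^2>p$. Its divergence from the product output distribution therefore exceeds $2C_Z$. By the optimality criterion preceding (2), the frame channel has capacity greater than $2C_Z$. So $C>C_Z$, a contradiction. ∎
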